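\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}

\newcommand{\LLT}{\mathsf{LLT}}
\newcommand{\LLTcc}{\mathsf{LLT}_{\cup\cap}}
\newcommand{\LTT}{\mathsf{LTT}}
\newcommand{\LT}{\mathsf{LT}}
\newcommand{\SLT}{\mathsf{SLT}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }

\title{Exact Time Thresholds for Probabilistic Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probabilistic ACA (PACA) is a one-dimensional cellular automaton whose cells
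toss coins and which accepts if all of its cells are accepting in the same step.
Modanese placed the languages of constant-time two-sided error PACAs between
$\LLTcc$, the closure of the locally linearly testable languages under union and
intersection, and the locally threshold testable languages.
We prove that the class is exactly $\LLTcc$.
It stays the same if $o(\log n)$ time is allowed, and this range is optimal.
We then determine the time complexity of every regular language.
For both one- and two-sided error, it is either constant or
$\Theta(n \log\log n/\log n)$.
In particular, the known separation between one- and two-sided error extends from
$o(\sqrt n)$ to $o(n \log\log n/\log n)$ time and no further.
Modanese had asked whether it extends to $o(n)$ time.
\end{abstract}

\section{Introduction}

A cellular automaton that runs in sublinear time has no cell that sees the whole
input.
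To decide anything global, it needs an acceptance condition that involves all
cells, and the customary one asks them to be accepting at the same moment.
Deterministic automata of this kind, called ACAs, have been studied since the
1980s \cite{SvW83,IPK85,Mod21}.

Modanese \cite{Mod23} gave the cells coins and asked how much this helps.
His main result bounds the class of languages accepted in constant time with
two-sided error from above and from below, and he left its exact description
open.
In this paper we supply that description.
We also determine how much time it takes to accept any language outside the
class, both in general and among the regular languages.

\subsection{The Model}

We use the model of \cite{Mod23} unchanged.
It is convenient to attach the coin tosses to the input:
a \emph{seeded word} is a word in which every letter carries an infinite sequence
of bits, its \emph{coins}.

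\begin{definition}[PACA]\label{def:paca}
A \emph{probabilistic ACA} $C$ consists of a finite state set $Q$, an input
alphabet $\Sigma \subseteq Q$, a set $A \subseteq Q$ of accepting states, and two
rules $\delta_0,\delta_1\colon Q_\$ \times Q \times Q_\$ \to Q$.
Here $Q_\$ = Q \cup \{\$\}$, and the symbol $\$$ stands for the positions beyond
the borders.
On a seeded word $X$ of length $n$ there are $n$ cells, which start in the states
given by the letters of $X$.
In every step, each cell takes its next coin $c$ and applies $\delta_c$ to the
states of its left neighbor, itself, and its right neighbor.

We say $X$ is \emph{accepted in step $t$} if all cells are in $A$ after $t$ steps,
and \emph{accepted} if this holds for some $t$.
The automaton has \emph{time complexity} $T$ if every accepted seeded word of
length $n$ is accepted in some step $t < T(n)$.
\end{definition}

Thus the time bound applies to all inputs and all outcomes of the coins.
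For $x \in \Sigma^+$, let $\acc(x)$ be the probability that $x$ is accepted when
it is seeded uniformly at random.
The PACA accepts $L \subseteq \Sigma^+$ with \emph{one-sided error} if
$\acc \ge 1/2$ on $L$ and $\acc = 0$ outside $L$.
It does so with \emph{two-sided error} if $\acc \ge 2/3$ on $L$ and
$\acc \le 1/3$ outside $L$.
A \emph{deterministic ACA} (DACA) is a PACA with $\delta_0 = \delta_1$.

\subsection{Results}

\paragraph{Characterization of constant time.}
Constant-time DACAs accept exactly $\SLT_\cup$, the finite unions of strictly
locally testable languages \cite{SvW83}.
The same is true of constant-time one-sided error PACAs \cite{Mod23}.
For two-sided error, Modanese \cite{Mod23} introduced the class $\LLT$ of locally
linearly testable languages.
He proved that the constant-time class contains $\LLTcc$ and is properly contained
in the class $\LTT$ of locally threshold testable languages.
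We show that the first inclusion is an equality.

Write $y \preceq_\ell x$ if $x$ and $y$ have the same prefix and the same suffix
of length $\ell-1$ and no word of length $\ell$ occurs more often in $y$ than in
$x$.
A language $L$ is \emph{$\preceq_\ell$-closed} if $y \preceq_\ell x \in L$ implies
$y \in L$.

\begin{restatable}{theorem}{thmChar}\label{thm:char}
For $L \subseteq \Sigma^+$, the following are equivalent:
\begin{enumerate}
\item $L$ is accepted by a two-sided error PACA in $o(\log n)$ time.
\item $L$ is accepted by a two-sided error PACA in constant time.
\item $L$ is $\preceq_\ell$-closed for some $\ell$.
\item $L \in \LLTcc$.
\item For every $\eps > 0$ there is a constant-time PACA with $\acc = 1$ on $L$
and $\acc \le \eps$ outside $L$.
\end{enumerate}
\end{restatable}

The range $o(\log n)$ cannot be enlarged, since even DACAs accept non-regular
languages in $O(\log n)$ time \cite{IPK85}.
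We also settle two smaller questions from \cite{Mod23}:
the class $\LLTcc$ is strictly larger than $\LLT_\cup$, and it is incomparable to
the locally testable languages (Proposition~\ref{prop:sep}).

\paragraph{The regular languages.}
The languages in Theorem~\ref{thm:char} are all regular.
Among the regular languages, the characterization persists far beyond logarithmic
time.

\begin{restatable}{theorem}{thmLower}\label{thm:lower}
Let $L$ be a regular language that is accepted by a PACA in
$o(n \log\log n/\log n)$ time.
If the PACA has two-sided error, then $L \in \LLTcc$.
If it has one-sided error, then $L \in \SLT_\cup$.
\end{restatable}

One might expect this to hold for all sublinear time bounds.
It does not: the bound in Theorem~\ref{thm:lower} is exact.

\begin{restatable}{theorem}{thmUpper}\label{thm:upper}
Every regular language is accepted by a one-sided error PACA in
$O(n \log\log n/\log n)$ time, with acceptance probability at least $2/3$ on its
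members.
\end{restatable}

Together, these results give a complete classification.
An entry $\Theta(f)$ below means that time $O(f)$ is possible and time $o(f)$ is
not.

\begin{corollary}\label{cor:table}
Let $\nu(n) = n \log\log n/\log n$.
The time needed to accept a regular language $L$ is as follows:
\begin{center}
\begin{tabular}{l|ccc}
 & deterministic & one-sided error & two-sided error \\ \hline
$L \in \SLT_\cup$ & $O(1)$ & $O(1)$ & $O(1)$ \\
$L \in \LLTcc \setminus \SLT_\cup$ & $\Theta(n)$ & $\Theta(\nu)$ & $O(1)$ \\
$L \notin \LLTcc$ & $\Theta(n)$ & $\Theta(\nu)$ & $\Theta(\nu)$
\end{tabular}
\end{center}
\end{corollary}

\paragraph{One- versus two-sided error.}
The language of binary words with at most one $1$ belongs to the middle row.
Modanese \cite{Mod23} showed that it takes constant time with two-sided error but
cannot be accepted in $o(\sqrt n)$ time with one-sided error.
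He asked whether such a separation can be pushed to $o(n)$.
By Corollary~\ref{cor:table}, this language gives a separation up to $o(\nu)$, and
no language gives a better one.
The table also shows, unconditionally, that one-sided error PACAs can be
asymptotically faster than DACAs.

\paragraph{Earlier work and sources of ideas.}
The closest work is \cite{Mod23}, from which we take the idea of grouping critical
cells into independent clusters.
Our constant-time automaton generalizes the one given there for words with at most
one $1$.
Counting conditions of this type also appear in randomized distributed decision
\cite{FKPP12}, and classes defined by counting infixes appear in Pin's study of
first-order logic with successor \cite{Pin05}.
Subsequent work on PACAs \cite{ModPRG} concerns space-efficient derandomization.

For DACAs, $o(\log n)$ time yields only regular languages \cite{IPK85} and in fact
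collapses to constant time \cite{Mod21}.
Proposition~\ref{prop:gap} adapts that cut-and-paste argument to coins.
It is also shown in \cite{Mod21} that regular languages accepted by DACAs in
$o(n)$ time are locally testable, which the first column of the table sharpens.
The insertion of loops in Lemma~\ref{lem:frames} is a standard device of algebraic
automata theory \cite{Str85,PRZ14}.
Finally, Theorem~\ref{thm:upper} starts from the familiar idea of guessing the run
of a finite automaton, as nondeterministic ACAs do \cite{SvW83}.
The main new ingredients are the lower bound method of Section~\ref{sec:lower} and
the matching construction of Section~\ref{sec:upper}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:fund} collects basic facts on locality and treats $o(\log n)$
time.
Theorem~\ref{thm:char} is proved in Section~\ref{sec:const}, and
Theorems~\ref{thm:lower} and~\ref{thm:upper} in Section~\ref{sec:general}.
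Section~\ref{sec:further} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[n] = \{0,\dots,n-1\}$, take logarithms to base $2$, and number letters
and cells from $0$.
Languages do not contain the empty word.
The prefix and suffix of $w$ of length $k$ are $p_k(w)$ and $s_k(w)$, and both
equal $w$ if $|w| < k$.
The number of occurrences of $m$ in $w$ is $|w|_m$.

Besides $\preceq_\ell$ we need a coarser relation.
We write $y \sqsubseteq_\ell x$ if $p_{\ell-1}(y) = p_{\ell-1}(x)$,
$s_{\ell-1}(y) = s_{\ell-1}(x)$, and every infix of $y$ of length $\ell$ occurs
in $x$.

\begin{definition}[$\SLT$, $\LLT$]
Let $\ell \ge 1$ and $\pi,\sigma \subseteq \Sigma^{\le \ell-1}$, and consider the
words $w$ with $p_{\ell-1}(w) \in \pi$ and $s_{\ell-1}(w) \in \sigma$.
Those that avoid a given subset of $\Sigma^\ell$ form a \emph{strictly locally
testable} language.
Those that satisfy
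\[
  \sum_{m \in \Sigma^\ell} \alpha(m)\,|w|_m \le \theta
\]
for given reals $\alpha(m),\theta \ge 0$ form a \emph{locally linearly testable}
language.
The two classes are denoted by $\SLT$ and $\LLT$.
Subscripts $\cup$ and $\cap$ denote closure under finite union and intersection.
The class $\LT$ of \emph{locally testable} languages is the Boolean closure of
$\SLT$.
\end{definition}

If $L$ is $\sqsubseteq_\ell$-closed, then $L \in \SLT_\cup$.
Indeed, $L$ is the union of the sets $\{y \mid y \sqsubseteq_\ell x\}$ for
$x \in L$.
These are strictly locally testable, and only finitely many of them are distinct.

\section{Fundamentals}\label{sec:fund}

\subsection{Locality}

The \emph{$R$-neighborhood} of cell $i$ in a word is the string at the positions
$i-R,\dots,i+R$, where positions outside the word are read as $\$$.
In a seeded word it includes the coins.
We use the following fact throughout:
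the state of a cell in step $t$ is a function of its seeded $t$-neighborhood, and
it depends on at most $t^2$ of the coins there.

\begin{lemma}\label{lem:match}
If $y \sqsubseteq_{2R+1} x$, then there is a map $\varphi$ from the cells of $y$
to the cells of $x$ that preserves $R$-neighborhoods.
If $y \preceq_{2R+1} x$, then $\varphi$ can be chosen injective.
\end{lemma}

\begin{proof}
If one of the words is shorter than $2R$, then they are equal.
Otherwise map the first $R$ and the last $R$ cells of $y$ to their counterparts in
$x$.
In either word, the remaining cells are the centers of the occurrences of infixes
of length $2R+1$, and we map these according to the hypothesis.
\end{proof}

\subsection{Below Logarithmic Time}

\begin{proposition}\label{prop:gap}
Every PACA with time complexity $T(n) = o(\log n)$ has constant time complexity.
\end{proposition}

\begin{proof}
Suppose some seeded word is accepted for the first time in step $t \ge 1$.
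Take a shortest such word, and let $n_t$ be its length.
Let $c_i \in Q^{t+1}$ list the states of cell $i$ in steps $0,\dots,t$.
For each $t' < t$, mark one cell that is not accepting in step $t'$.

Assume that $i < j$, that the cells $i,\dots,j+1$ are unmarked, and that
$(c_i,c_{i+1}) = (c_j,c_{j+1})$.
Delete the cells $i+1,\dots,j$ along with their coins.
Each remaining cell sees the same sequences of states to its left and right as
before, so its own sequence is unchanged.
The shorter word is therefore also first accepted in step $t$, a contradiction.

Hence every interval of unmarked cells has length at most $|Q|^{2t+2}+1$, and so
$n_t = 2^{O(t)}$.
It follows that $T(n_t) > t = \Omega(\log n_t)$.
If infinitely many values of $t$ occurred, then the $n_t$ would be unbounded,
contradicting $T(n) = o(\log n)$.
\end{proof}

\section{The Constant-Time Case}\label{sec:const}

We first describe $\LLTcc$ in terms of the relation $\preceq_\ell$.
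We then show that acceptance probabilities are almost monotone in this relation.

\subsection{Local Languages}

An \emph{$\ell$-box} is a language of the form
\[
  \{ w \mid p_{\ell-1}(w) \in \pi,\ s_{\ell-1}(w) \in \sigma,\
     |w|_m \le \theta_m \text{ for all } m \in \mu \},
\]
where $\mu \subseteq \Sigma^\ell$ and the $\theta_m$ are non-negative integers.

\begin{proposition}\label{prop:boxes}
The following are equivalent:
(a) $L \in \LLTcc$;
(b) $L$ is $\preceq_\ell$-closed for some $\ell$;
(c) $L$ is a finite union of $\ell$-boxes for some $\ell$.
\end{proposition}

\begin{proof}
A language in $\LLT$ is $\preceq_\ell$-closed because its weights are
non-negative.
For $m \in \Sigma^\ell$ we have
$|w|_m = \sum_{a \in \Sigma} |w|_{ma} + \one[s_\ell(w) = m]$, so
$y \preceq_{\ell+1} x$ implies $y \preceq_\ell x$.
Thus finitely many languages in $\LLT$ are $\preceq_\ell$-closed for a common
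$\ell$, and so are their unions and intersections.
This shows that (a) implies (b).

Assume (b).
Dickson's lemma \cite{Dic13} says that every subset of $\mathbb{N}^k$ has finitely
many minimal elements.
Apply it, for each prefix and suffix, to the vectors of infix counts of the
non-members of $L$.
We obtain a finite set $Y$ of non-members such that $w \notin L$ if and only if
$y \preceq_\ell w$ for some $y \in Y$.
Now $y \preceq_\ell w$ fails if and only if the prefixes differ, the suffixes
differ, or $|w|_m \le |y|_m - 1$ for some $m$.
So $L$ is a finite intersection of finite unions of $\ell$-boxes.
Since $\ell$-boxes are closed under intersection, (c) follows.

Finally, a box is a finite intersection of languages in $\LLT$, so (c) implies (a).
\end{proof}

\begin{proposition}\label{prop:sep}
We have $\LLT_\cup \subsetneq \LLTcc$, and $\LLTcc$ is incomparable to $\LT$.
\end{proposition}

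\begin{proof}
Suppose the box $\{w \in \{0,1,2\}^+ \mid |w|_1 \le 1,\ |w|_2 \le 1\}$ is a finite
union of languages in $\LLT$.
One of them, with parameters $\ell$, $\alpha$, and $\theta$, contains
$0^j10^j20^j$ for infinitely many $j$.
This forces $\alpha(0^\ell) = 0$.
For $a,b \in \{1,2\}$ and $j \ge \ell$, the weight of $0^ja0^jb0^j$ then has the
form $\beta_a + \beta_b$.
As $\beta_1 + \beta_2 \le \theta$, we have $2\beta_a \le \theta$ for some $a$.
Hence the union contains $0^ja0^ja0^j$, a contradiction.

The binary words with at least one $1$ form a language in $\LT$.
It is not in $\LLTcc$ since $0^\ell \preceq_\ell 0^\ell10^\ell$.
The binary words with at most one $1$ form a box that is not in $\LT$
\cite{Mod23}.
\end{proof}

\subsection{Characterization of Two-Sided Error PACA}

Two observations drive the next lemma.
A step in which many cells can fail contributes almost nothing to the acceptance
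probability.
In the remaining steps, the cells that can fail form independent clusters of
bounded size, and removing a cluster only helps.

\begin{lemma}\label{lem:monotone}
For every constant-time PACA and every $\eps > 0$ there is an $\ell$ such that
$y \preceq_\ell x$ implies $\acc(y) \ge \acc(x) - \eps$.
\end{lemma}

\begin{proof}
Let $T \ge 1$ be the time complexity.
For $t \in [T]$, call a cell \emph{$t$-critical} if it has positive probability of
not being accepting in step $t$.
(We allow this probability to be $1$.)
Whether a cell is $t$-critical depends only on its $T$-neighborhood in the input.
If it is, then it fails in step $t$ with probability at least $2^{-T^2}$.

Choose an integer $\kappa \ge 1$ with
$(1-2^{-T^2})^{\kappa/(2T+1)} \le \eps/T$.
Set $R = 2T^2\kappa + 3T$ and $\ell = 2R+1$.
Let $y \preceq_\ell x$, and let $\varphi$ be the injection from
Lemma~\ref{lem:match}.

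Let $\tau$ be the set of steps $t \in [T]$ for which $x$ has at most $\kappa$
cells that are $t$-critical.
For $t \in [T] \setminus \tau$, we can select $\kappa/(2T+1)$ or more $t$-critical
cells at pairwise distances greater than $2T$.
They depend on disjoint sets of coins, so $x$ is accepted in step $t$ with
probability at most $\eps/T$.
It therefore suffices to show that acceptance in some step of $\tau$ is at least
as likely for $y$ as for $x$.

Call a cell \emph{relevant} if it is $t$-critical for some $t \in \tau$.
The word $x$ has at most $T\kappa$ relevant cells, and so does $y$ because
$\varphi$ is injective.
Split the relevant cells of each word into \emph{clusters} by cutting wherever two
consecutive ones are more than $2T$ apart.
For a cluster $c$, let $S_c \subseteq \tau$ be the random set of steps in which
all cells of $c$ are accepting.
The sets $S_c$ of one word are independent.
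The word is accepted in a step of $\tau$ if and only if
$\tau \cap \bigcap_c S_c \ne \emptyset$.

A cluster has diameter at most $2T(T\kappa-1)$.
Hence the $R$-neighborhood of a cell determines whether it is the leftmost cell of
a cluster $c$ and, if so, the distribution of $S_c$.
So $\varphi$ induces an injection from the clusters of $y$ to those of $x$ that
preserves these distributions.
Couple the corresponding sets to be equal.
Then the intersection for $y$ contains the one for $x$.
\end{proof}

\thmChar*

\begin{proof}
Item 1 implies item 2 by Proposition~\ref{prop:gap}.
Item 2 implies item 3 by Lemma~\ref{lem:monotone} with $\eps = 1/4$.
Items 3 and 4 are equivalent by Proposition~\ref{prop:boxes}, and item 5 clearly
implies item 1.
It remains to construct the automaton of item 5 for a finite union $L$ of
$\ell$-boxes.

\step{Construction.}
Let $q$ be a power of two that exceeds all thresholds $\theta_m$ of all boxes.
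Each cell learns its $\ell$-neighborhood and draws a uniformly random color from
$[q]$.
A \emph{test} consists of one of the boxes together with a set
$P_m \subseteq [q]$ of size $\theta_m$ for each $m \in \mu$.
The cells go through the finitely many tests in a fixed order, one per step.
Before and afterwards, they are not accepting.
During a test, a cell is accepting unless an infix $m \in \mu$ starts at it and
its color is not in $P_m$.
The border cells additionally check the prefix and the suffix.

\step{Correctness.}
If the input lies in a box, then some test for that box covers all the colors that
were drawn.
So the input is accepted with certainty.
Now suppose that it lies outside a box, although its prefix and suffix are allowed.
Then we can fix $\theta_m+1$ occurrences of some $m \in \mu$.
A test for this box succeeds only if two of them have the same color, which has
probability at most $\binom{\theta_m+1}{2}/q$.
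For large $q$, these bounds sum to at most $\eps$ over all boxes.
\end{proof}

\section{The General Sublinear-Time Case}\label{sec:general}

In this section we prove Theorems~\ref{thm:lower} and~\ref{thm:upper}.
We first reduce the closure properties of a regular language to a statement about
words with long periodic parts.

\subsection{Frames and Routes}

\begin{definition}[Frame, route]
A \emph{frame} is a tuple of words $(u_0,e_1,u_1,\dots,e_r,u_r)$ with $r \ge 1$
and all $e_j$ non-empty.
Its \emph{instances} are the words $u_0e_1^{a_1}u_1 \cdots e_r^{a_r}u_r$ with all
$a_j \ge 1$.

A \emph{route} in the frame is a sequence $0 = j_0,j_1,\dots,j_s = r$ such that
$0 < j_k < r$ for $0 < k < s$ and $e_{j_{k-1}+1} = e_{j_k}$ for $1 \le k \le s$.
It is \emph{simple} if no index is repeated.
The \emph{instances of the route} are the instances of the frame
$(u_{j_0},e_{j_1},u_{j_1},\dots,e_{j_s},u_{j_s})$.
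\end{definition}

Thus a route rearranges, omits, or repeats the words $u_j$, while each of them
keeps its periodic surroundings.

Let $L$ be regular.
Write $v \equiv v'$ if $avb \in L \Leftrightarrow av'b \in L$ for all words $a$
and $b$.
This is the syntactic congruence of $L$, and it has finitely many classes.

\begin{lemma}\label{lem:frames}
Let $k$ be the number of classes of $\equiv$, and let $\ell = 4k+1$.
If $y \sqsubseteq_\ell x$ and $y \ne x$, then there are a frame whose instances
are all congruent to $x$ and a route in it whose instances are all congruent to
$y$.
If $y \preceq_\ell x$, then the route can be chosen simple.
\end{lemma}

\begin{proof}
Both words have length at least $4k$.
For each $v \in \Sigma^k$ for which this is possible, fix a non-empty word $e(v)$
with $v\,e(v) \equiv v$.
Call a cell of a word $w$ an \emph{anchor} if the $k$ letters before it form such
a $v$, and call $e(v)$ its \emph{loop}.

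For $k \le i \le |w|-k$, one of the cells $i,\dots,i+k-1$ is an anchor.
Indeed, two of the $k+1$ prefixes of $w_i \cdots w_{i+k-1}$ are congruent, say
$z \equiv zz'$ with $z'$ non-empty.
The $k$ letters $v$ before cell $i+|z|$ end in $z$, so $vz' \equiv v$.

Cut $x$ in front of its anchors to get $x = u_0u_1 \cdots u_r$, and let $e_j$ be
the loop of the $j$-th anchor.
This defines a frame.
Inserting powers of the loops from right to left shows that all its instances are
congruent to $x$.
In the same way, $y$ gives a frame $(u'_0,e'_1,\dots,e'_s,u'_s)$ whose instances
are congruent to $y$.
Since the prefixes of $x$ and $y$ agree, $u'_0 = u_0$ and $e'_1 = e_1$.

By the density of anchors, the $2k$-neighborhood of the $j$-th anchor determines
$e_j$, $u_j$, whether this anchor is the last one, and otherwise $e_{j+1}$.
Take $\varphi$ from Lemma~\ref{lem:match}.
It maps the $h$-th anchor of $y$ to some anchor of $x$, say the $j_h$-th.
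Then $u'_h = u_{j_h}$ and $e'_h = e_{j_h}$, and $j_h = r$ if and only if $h = s$.
Moreover $e'_{h+1} = e_{j_h+1}$ for $h < s$.
So $0,j_1,\dots,j_s$ is a route that yields the frame of $y$.
It is simple if $\varphi$ is injective.
\end{proof}

\subsection{The Lower Bound}\label{sec:lower}

Theorem~\ref{thm:lower} follows from the next result, which does not assume
regularity.

\begin{proposition}\label{prop:routes}
Let $C$ be a PACA with time complexity $T(n) = o(n \log\log n/\log n)$.
Suppose $\acc(x) \ge p \ge 1/2$ for all instances $x$ of some frame.
Then the following hold:
\begin{enumerate}
\item Every simple route has an instance $y$ with $\acc(y) \ge p - 1/10$.
\item Every route has an instance $y$ with $\acc(y) > 0$.
\end{enumerate}
\end{proposition}

The plan is to cut an accepted seeded word into pieces and reassemble them along
the route.
This works if pieces that are to be joined carry the same coins on an overlap that
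is wider than twice the time of acceptance.
We arrange this in two steps.

First we copy coins between a few windows.
Distant parts of the automaton coordinate only through the step in which they
accept, and this amounts to $O(\log n)$ bits.
So if there are sufficiently more than $\log n$ windows to choose from, most
choices go unnoticed.

The windows are too narrow for the running time on the original word.
In the second step we therefore shorten the word repeatedly while keeping it
accepted.
The time bound then forces it to be accepted earlier.
A row of about $F$ random blocks resists shortening with probability roughly
$1/F!$, and this is where $F \approx \log n/\log\log n$ comes from.

\paragraph{Parameters.}
Fix a frame as in Proposition~\ref{prop:routes}.
Replacing the $e_j$ by powers, we may assume that they all have the same length
$\lambda$.
Let $F$ be a large integer.
In this subsection, asymptotic notation refers to $F \to \infty$ with $C$ and the
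frame fixed.
Set
\[
  S = \left\lfloor \frac{\log F}{10r} \right\rfloor, \quad
  M = FS, \quad
  \eta = \frac{1}{200(r+1)}, \quad
  d_0 = \lambda\,2^{\lfloor \eta M \rfloor}, \quad
  V = 2^S d_0,
\]
and let $d_i = 2^{\lfloor i/F \rfloor} d_0$ for $i \in [M]$.
Note that $V = 2^{\eta M + o(M)}$ and $\sum_{i' \le i} d_{i'} \le 2Fd_i$.

For $d_0 \le v \le V$, the number $N = 9rFv$ satisfies $\log N = \Theta(F\log F)$.
Hence $N \log\log N/\log N = \Theta(v)$.
Since also $\max_{n \le N} T(n) = o(N \log\log N/\log N)$, we have for large $F$
and all such $v$:
\begin{equation}\label{eq:time}
  \text{an accepted seeded word of length at most $9rFv$ is accepted in a step
  $t \le v/2$.}
\end{equation}

\paragraph{Sites, cores, and wirings.}
We build an instance $x^*$ of the frame.
Its $j$-th power of $e_j$ consists of three parts:
the \emph{right arm} of $u_{j-1}$, a \emph{separator} of length $V$, and the
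\emph{left arm} of $u_j$.
Each arm is divided into $M$ \emph{windows} of lengths $d_0,\dots,d_{M-1}$,
numbered outwards from the word $u_j$ to which the arm belongs.
\emph{Site} $j$ consists of $u_j$ and its arms, so sites $0$ and $r$ have one arm
and all others have two.
Let $X$ be a uniformly random seeding of $x^*$.

The \emph{$i$-core} of site $j$ is the seeded word formed by $u_j$ and the windows
$0,\dots,i$ of its arms.
Let $K = (K_0,\dots,K_r)$ be a tuple of $i$-cores with arbitrary coins.
A \emph{completion} of $K$ is a word $K_0Y_1K_1 \cdots Y_rK_r$, where the
\emph{filling} $Y_j$ is a seeded power of $e_j$.
If $v \ge d_i$ and all fillings have length at most $4Fv$, then the completion has
length at most $9rFv$.
The word $X$ is a completion of its own $i$-cores, with fillings of length at most
$4FV$.
Let $f(K)$ be the probability that a uniformly random completion of $K$ with
underlying word $x^*$ is accepted.

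A \emph{wiring} is a map $\psi$ from arms to arms with two properties:
$\alpha$ and $\psi(\alpha)$ are powers of the same word $e_j$, and the two arms of
a site have different images.
The \emph{rewired $i$-cores} are obtained from the $i$-cores of $X$ by giving
window $i$ of each arm $\alpha$ the coins that $X$ has in window $i$ of
$\psi(\alpha)$.

\begin{lemma}[Rewiring]\label{lem:rewire}
For every wiring there is an $i \in [M]$ such that, with probability at least
$p - 1/10$, the tuple $K$ of rewired $i$-cores satisfies $f(K) \ge 2^{-(r+2)M}$.
\end{lemma}

\begin{proof}
By \eqref{eq:time}, with probability at least $p$ the word $X$ is accepted in some
step $t \le V/2$.
There are at most $V$ such steps.
Let $\Gamma$ denote the coins in the separators.
For $t \le V/2$, no $t$-neighborhood meets two sites.
So the event that $X$ is accepted in step $t$ can be written as
$\bigcap_j A_{t,j}$, where $A_{t,j}$ depends only on $\Gamma$ and the coins of
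site $j$.

Let $\delta = 2^{-M}$.
Given $\Gamma$, call an $i$-core for site $j$ \emph{$t$-viable} if $A_{t,j}$ has
probability at least $\delta$ when this core is extended by random coins in the
remaining windows of the site.
We exclude two bad events.

The first is that, for some $t$, $j$, and $i$, the event $A_{t,j}$ occurs although
the $i$-core of site $j$ in $X$ is not $t$-viable.
This has probability at most $V(r+1)M\delta = o(1)$.

For the second, fix $t$ and $j$.
Let $G_i$ be the event that the $i$-core of site $j$ in $X$ is $t$-viable, and let
$G'_i$ be the same event for the rewired $i$-core.
Condition on $\Gamma$, on the coins of $u_0,\dots,u_r$, and on the windows
$0,\dots,i-1$ of all arms.
The two cores then have the same distribution, because $\psi$ is injective on the
arms of site $j$.
So $G_i$ and $G'_i$ have the same conditional probability.
Since
\[
  \one[G_i] \cdot 2^{\one[\neg G'_i]} \le \one[G_i] + \one[\neg G'_i],
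\]
the left-hand side has conditional expectation at most $1$.
The corresponding terms for smaller indices are determined by the conditioning.
Therefore
\[
  \mathbb{E}\Big[\prod_{i \in [M]} \one[G_i] \cdot 2^{\one[\neg G'_i]}\Big] \le 1 .
\]
The second bad event is that, for some $t$ and $j$, all $G_i$ occur while $G'_i$
fails for at least $2\eta M$ indices $i$.
By Markov's inequality, it has probability at most
$V(r+1)2^{-2\eta M} = o(1)$.

Let $E_i$ be the event that, for some $t \le V/2$, all $r+1$ rewired $i$-cores are
$t$-viable.
If $X$ is accepted and neither bad event occurs, then $E_i$ holds for all but
$2\eta M(r+1) = M/100$ indices $i$.
Hence $\Pr[E_i] \ge p - 1/50$ for some $i$.
Fix this $i$.

The event $E_i$ is determined by $K$ and $\Gamma$, and these are independent.
When it occurs, filling in the remaining windows at random gives an accepted word
with probability at least $\delta^{r+1}$, as the sites are filled independently.
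Thus $f(K) \ge \delta^{r+1}\Pr[E_i \mid K]$.
Finally, $\Pr[E_i \mid K] \ge 1/100$ holds with probability at least
$\Pr[E_i] - 1/100$.
For large $F$ we have $\delta \le 1/100$, and the claim follows.
\end{proof}

For the second step we need a fact about random paths.
A sequence $B_0,\dots,B_F$ of vertices of a directed graph is \emph{taut} if there
is an arc from $B_a$ to $B_{a+1}$ for all $a < F$ and no arc from $B_a$ to $B_b$
for $b > a+1$.

\begin{lemma}\label{lem:taut}
In any directed graph, a sequence of $F+1$ independent and identically distributed
vertices is taut with probability at most $1/F!$.
\end{lemma}

\begin{proof}
Fix $B_0,\dots,B_F$ and consider the graph that they induce on the indices
$0,\dots,F$.
If $B_0,B_{\pi(1)},\dots,B_{\pi(F)}$ is taut for a permutation $\pi$, then
$\pi(k)$ has distance exactly $k$ from $0$ in this graph.
So at most one of the $F!$ permutations gives a taut sequence.
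By symmetry, all permutations do so with the same probability.
\end{proof}

\begin{lemma}[Shortening]\label{lem:shorten}
Every tuple $K$ of $i$-cores with $f(K) \ge 2^{-(r+2)M}$ has a completion that is
accepted in some step $t \le d_i/2$.
\end{lemma}

\begin{proof}
For $v \in \{d_i,2d_i,4d_i,\dots,V\}$, let $P(v)$ be the largest acceptance
probability of a uniformly seeded completion of $K$, over all choices of filling
lengths that are at most $4Fv$.
Then $f(K) \le P(V)$.
By \eqref{eq:time}, it suffices to prove $P(d_i) > 0$.
We claim that, for $v > d_i$,
\begin{equation}\label{eq:rec}
  P(v) \le 2^{4Fr}\,P(v/2) + rV\,2^{4F}/F! .
\end{equation}

Fix filling lengths that attain $P(v)$.
Divide each filling into at most $4F$ blocks of length $v$, followed by a
remainder shorter than $v$.
For $t \le v/2$, define a directed graph on the seeded blocks:
there is an arc from $B$ to $B'$ if every cell whose $t$-neighborhood lies inside
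$BB'$ is accepting in step $t$.
Call the completion \emph{rigid} if, for some $t \le v/2$, some filling has a taut
subsequence of $F+1$ blocks.
By Lemma~\ref{lem:taut} and a union bound, this has probability at most
$rV2^{4F}/F!$.

Suppose the completion is accepted and not rigid.
By \eqref{eq:time} it is accepted in a step $t \le v/2$, so the blocks of each
filling form a walk in the graph for $t$.
In each filling that has any blocks, keep only the remainder and a shortest
subsequence that is a walk from the first block to the last one.
This subsequence has at most $F$ blocks, since otherwise its first $F+1$ blocks
would be taut.

The new word is still accepted in step $t$.
Indeed, a $t$-neighborhood has length at most $v+1$, so it cannot extend beyond a
block on both sides.
It therefore either lies within two consecutive retained blocks of a filling or is
already present in the old word.

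There are at most $2^{4Fr}$ ways of choosing which blocks to keep.
Each fixed choice gives a uniformly seeded completion whose fillings have length
at most $(F+1)v \le 4F \cdot v/2$.
This proves \eqref{eq:rec}.

If $P(d_i) = 0$, then applying \eqref{eq:rec} at most $S$ times gives
\[
  f(K) \le SrV\,2^{4FrS}/F! \le 2^{(4r+1)M}/F! .
\]
But $(5r+3)M \le 0.8\,F\log F < \log F!$ for large $F$.
So $f(K) < 2^{-(r+2)M}$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:routes}]
Say that a wiring \emph{fits} a route $j_0,\dots,j_s$ if, for $1 \le k \le s$, the
right arm of site $j_{k-1}$ and the left arm of site $j_k$ have the same image.
Given such a wiring, take $i$ and the rewired cores $K$ from
Lemma~\ref{lem:rewire}.
Then $K_{j_{k-1}}$ ends with the same seeded window of length $d_i$ with which
$K_{j_k}$ begins.
Concatenate $K_{j_0},\dots,K_{j_s}$, identifying these windows.
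The result $Y$ is a seeding of an instance $y$ of the route, and $y$ does not
depend on the coins.

For $t \le d_i/2$, no $t$-neighborhood of $Y$ extends beyond a shared window on
both sides.
So each of them lies within a single core, where the boundary symbols count as
parts of $K_0$ and $K_r$.
Hence, if some completion of $K$ is accepted in step $t$, then so is $Y$.
By Lemmas~\ref{lem:rewire} and~\ref{lem:shorten}, $Y$ is accepted with probability
at least $p - 1/10$.
It remains to choose the wirings.

\step{First item.}
For $1 \le k \le s$, map the left arm of site $j_k$ to the right arm of site
$j_{k-1}$, and map every other arm to itself.
As the route is simple, this is a well-defined wiring, and it fits the route.
Distinct cells of $Y$ take their coins from distinct cells of $X$.
So $Y$ is a uniformly random seeding of $y$, and $\acc(y) \ge p - 1/10$.

\step{Second item.}
We first refine the frame, replacing each entry $e_j$ by the three entries $e_j$,
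the empty word, and $e_j$.
The hypothesis holds for the new frame, and we apply the whole argument to it.
The given route becomes $2j_0,\,2j_0+1,\,2j_1,\,2j_1+1,\dots,2j_s$, whose
instances are instances of the given route.

Number the periodic parts of the new frame from $1$ to $2r$.
Put two arms in the same class if their periodic parts have the same word $e_j$
and numbers of the same parity.
Map every arm to a fixed representative of its class.
The two arms of a site have different parities, so this is a wiring, and it fits
the new route.
Hence some seeding of $y$ is accepted.
Acceptance in a given step depends on finitely many coins, so $\acc(y) > 0$.
\end{proof}

\thmLower*

\begin{proof}
Take $\ell$ from Lemma~\ref{lem:frames}.
In the case of two-sided error, let $y \preceq_\ell x \in L$ with $y \ne x$.
All instances of the frame from that lemma are in $L$.
By the first item of Proposition~\ref{prop:routes}, some word congruent to $y$ is
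accepted with probability at least $2/3 - 1/10 > 1/3$.
Hence $y \in L$.
So $L$ is $\preceq_\ell$-closed, and $L \in \LLTcc$ by
Proposition~\ref{prop:boxes}.

In the case of one-sided error, the second item shows in the same way that $L$ is
$\sqsubseteq_\ell$-closed.
Hence $L \in \SLT_\cup$.
\end{proof}

\subsection{The Upper Bound}\label{sec:upper}

\thmUpper*

The automaton makes $n^{\Omega(1)}$ attempts to guess a short certificate and
checks each attempt in a step of its own.
A certificate is a chain of $h$ well-spaced positions.
Each position is labeled with its index in the chain and with the state of a
finite automaton for the language.
The states guarantee that only members are accepted.
The indices guarantee that the input is $\Omega(h)$ times as long as the time
spent, whatever the coins are.
An attempt succeeds with probability $2^{-O(h\log h)}$, so we can afford
$h \approx \log n/\log\log n$.

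\begin{proof}
Fix a deterministic finite automaton for the language $L$.
Let $D$ be its state set and $q_0$ its initial state, and write $q \cdot v$ for
the state reached from $q$ on the word $v$.
We may assume that $|D|$ is a power of two.
For $\ell$ at least a large constant $\ell_0$, let $h = h_\ell$ be the largest
power of two with $h \log h \le \ell/2$, and set
\[
  b = b_\ell = 4^\ell/h, \qquad N = N_\ell = 2^\ell/(h|D|).
\]
Then $h = \Theta(\ell/\log\ell)$, $N \le b$, and $b_{\ell+1} \ge 2b_\ell$.

\step{Construction.}
Let $x$ be the input and $n = |x|$.
Members of $L$ shorter than a constant $n_0$ are accepted deterministically during
an initial phase of constant length.
At the end of this phase, each cell $i$ draws two bits $\rho_i$ and $\zeta_i$.
No further coins are used, and we count time from the end of the phase.

There is a \emph{station} of \emph{order} $\ell \ge \ell_0$ at cell $i$, its
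\emph{head}, if $\rho_i \cdots \rho_{i+\ell+1} = 10^\ell1$.
The station owns the cells $i,\dots,i+\ell$, so different stations own disjoint
sets of cells.
Its \emph{tag} is the string $\zeta_{i+1} \cdots \zeta_{i+\ell}$, read as a triple
$(a,c,q) \in [N] \times [h] \times D$.
We call $a$ its \emph{attempt} and $20b + a$ its \emph{deadline}.
Two stations have the same deadline if and only if they have the same order and
the same attempt.

The station is \emph{supported} in the following two cases:
\begin{itemize}
\item $c = 0$, $i \le 9b$, and $q = q_0 \cdot x_0 \cdots x_{i-1}$.
\item $c > 0$, and there is a station of order $\ell$ at a cell $i'$ with tag
$(a,c-1,q')$ such that $b \le i - i' \le 9b$ and
$q = q' \cdot x_{i'} \cdots x_{i-1}$.
\end{itemize}
It is \emph{final} if $c = h-1$, $n-1-i \le 9b$, and
$q \cdot x_i \cdots x_{n-1}$ is an accepting state of the finite automaton.

The last cell, which is never a head, is accepting at time $t$ if and only if some
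final station has deadline $t$.
The head of an unsupported station is non-accepting at its deadline.
In all other cases, cells are accepting.
Thus the input is accepted at time $t$ if and only if
\begin{equation}\label{eq:accept}
  \text{some station with deadline $t$ is final, and all stations with deadline
  $t$ are supported.}
\end{equation}

\step{Implementation.}
Using a constant number of tracks, a station has $O(\ell)$ bits of memory and can
simulate a Turing machine on them.
In $\ell^{O(1)}$ steps it checks that it is a station and computes its parameters,
its tag, and its deadline.
It becomes idle after the deadline.

For timing we use standard binary counters with pipelined carries, which count up
or down by one per step (see, e.g., \cite{Vol77}).
The head can start and stop them, and it notices immediately when a countdown
expires.
With these, the head can be alerted at exactly any time $t \le 21b$ that is known
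$2^{\ell+1}$ steps in advance.
To do so, it stops a counter that has been running since time $0$, say at time
$s$, and simultaneously starts a countdown of $2^\ell$ steps.
Meanwhile the station reads $s$ and prepares a countdown of $t - s - 2^\ell$ steps,
which starts when the first one expires.

At time $0$, each border sends a signal inwards at unit speed.
The left signal tells cell $i$ the state $q_0 \cdot x_0 \cdots x_{i-1}$ at time
$i$.
The right signal tells it the map $q \mapsto q \cdot x_i \cdots x_{n-1}$ at time
$n-1-i$, and a head records this time by stopping a counter.
So at time $9b$ a station knows whether it is final and, if $c = 0$, whether it is
supported.
A final station with deadline $t$ sends a signal to the right at time
$t - (n-1-i) \ge 11b$.
This signal reaches the last cell at time $t$ and makes it accepting for that one
step.

To check support when $c > 0$, we use a track that shifts to the right at unit
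speed.
At time $s \le j$, cell $j$ holds on this track the bits $\rho$ and $\zeta$ of the
cells $j-s$ and $j-s+1$, as well as the map
$q \mapsto q \cdot x_{j-s} \cdots x_{j-1}$.
For $s > j$ it holds a blank.
For each $q' \in D$, the bits of a station with tag $(a,c-1,q')$ form a pattern
over $\ell+2$ consecutive cells, which we search for by systolic matching
\cite{FK80}.
The station stores entries $2k$ and $2k+1$ of the pattern in cell $i+k$.
In every step it launches a token that travels from the end of the stored pattern
to the head at unit speed.
The token that arrives at time $s$ visits cell $i+k$ at time $s-k$, where it
compares these two entries with the bits of the cells $i-s+2k$ and $i-s+2k+1$.
So at time $s$ the head learns whether the pattern occurs at $i' = i-s$.
At the same time it reads $q' \cdot x_{i'} \cdots x_{i-1}$ off the track.
It uses this information for $b \le s \le 9b$.

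\step{Soundness and running time.}
Suppose \eqref{eq:accept} holds, and let $\ell$ be the order of a final station
with deadline $t$.
This station is supported by a station with the same deadline, which is therefore
supported as well, and so on down to $c = 0$.
We obtain a chain of $h$ stations.
By induction on $c$, their tags contain the true states of the finite automaton.
Hence $x \in L$.

Consecutive heads in the chain are at least $b$ cells apart, so
$n \ge (h-1)b \ge 4^\ell/2$.
Since $b_\ell$ is increasing in $\ell$, it follows that
$t < 21b_\ell = O(n \log\log n/\log n)$.
This holds for every input and every outcome of the coins.

\step{Completeness.}
Let $x \in L$ be long, and choose $\ell$ with
$2 \cdot 4^\ell \le n < 8 \cdot 4^\ell$.
Then $g = \lfloor n/h \rfloor$ satisfies $2b \le g < 8b$.
Let $\mathcal{S}$ be the set of stations of order $\ell$.
For $c \in [h]$, let $\mathcal{S}_c$ be the set of those whose head lies in
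$[cg,\,cg+b-1]$.

A cell that is not too close to the right border is the head of such a station
with probability $2^{-\ell-2}$.
For two cells, these events are disjoint at distance at most $\ell$ and
independent at distance greater than $\ell+1$.
So the variances of $|\mathcal{S}|$ and $|\mathcal{S}_c|$ are at most three times
their means.
By Chebyshev's inequality, with probability $1 - O(h^22^{-\ell})$ we have
\[
  |\mathcal{S}| \le 2^{\ell+2}
  \qquad\text{and}\qquad
  |\mathcal{S}_c| \ge 2^\ell/(8h) \quad\text{for all } c \in [h].
\]
Fix bits $\rho$ for which this holds.
The tags are then independent and uniformly distributed.

Let $G_a$ be the following event:
exactly $h$ stations in $\mathcal{S}$ have attempt $a$, one in each
$\mathcal{S}_c$, and the one in $\mathcal{S}_c$ has tag $(a,c,q)$, where $q$ is
the true state at its head.
In this case consecutive heads are between $b$ and $9b$ cells apart, and the outer
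two are within $9b$ cells of the respective borders.
So $G_a$ implies \eqref{eq:accept} for $t = 20b+a$.
Its probability is
\[
  \beta = (1-1/N)^{|\mathcal{S}|-h} \prod_{c \in [h]} \frac{|\mathcal{S}_c|}{2^\ell}
  \ge 4^{-4h|D|}\,(8h)^{-h}
  \ge 2^{-\ell/2 - o(\ell)} .
\]
Since $N = 2^{\ell - o(\ell)}$, we have $N\beta \to \infty$.
For $a \ne a'$,
\[
  \Pr[G_a \cap G_{a'}]
  = (1-2/N)^{|\mathcal{S}|-2h}
    \prod_{c \in [h]} \frac{|\mathcal{S}_c|(|\mathcal{S}_c|-1)}{4^\ell}
  \le \beta^2 (1-1/N)^{-2h}.
\]
By Chebyshev's inequality, the probability that no $G_a$ occurs is at most
\[
  \frac{1}{N\beta} + (1-1/N)^{-2h} - 1 = o(1).
\]
So $\acc(x) = 1 - o(1)$, and it suffices to choose $n_0$ large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:table}]
The constant entries follow from \cite{SvW83} and Theorem~\ref{thm:char}.
The entries $\Theta(\nu)$ follow from Theorems~\ref{thm:lower}
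and~\ref{thm:upper}, since the automaton of the latter meets both error
conditions.

A DACA accepts any regular language in $O(n)$ time by running a finite automaton
from left to right.
Now suppose that a DACA accepts a regular language $L$ in $o(n)$ time.
Take $\ell$ from Lemma~\ref{lem:frames}, and let $y \sqsubseteq_\ell x \in L$ with
$y \ne x$.
Consider the instance of the frame from that lemma in which all exponents equal a
large number $a$.
It is accepted in some step $t < a/2$.
It also contains every $t$-neighborhood of the instance of the route in which all
exponents equal $a$.
So the latter is accepted too, and $y \in L$.
Hence $L \in \SLT_\cup$.
\end{proof}

\section{Further Directions}\label{sec:further}

\paragraph{Other notions of running time.}
The proof of Lemma~\ref{lem:shorten} applies the time bound to very unlikely
outcomes of the coins, as Definition~\ref{def:paca} permits.
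Correspondingly, the indices in the proof of Theorem~\ref{thm:upper} serve only to
enforce the time bound on all outcomes.
We have not determined the threshold for the weaker model in which the bound need
only hold with high probability.

\paragraph{Non-regular languages.}
Our results give error reduction and closure under intersection for two-sided
error PACAs that run in $o(\log n)$ time.
For larger time bounds and non-regular languages, these questions from
\cite{Mod23} remain open.
Proposition~\ref{prop:routes} applies to arbitrary languages and may be of use
there.

\begin{thebibliography}{99}

\bibitem{Dic13}
L.~E. Dickson.
Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct
prime factors.
\emph{Amer. J. Math.} 35(4):413--422, 1913.

\bibitem{FK80}
M.~J. Foster and H.~T. Kung.
The design of special-purpose VLSI chips.
\emph{Computer} 13(1):26--40, 1980.

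\bibitem{FKPP12}
P.~Fraigniaud, A.~Korman, M.~Parter, and D.~Peleg.
Randomized distributed decision.
arXiv:1207.0252, 2012.

\bibitem{IPK85}
O.~H. Ibarra, M.~A. Palis, and S.~M. Kim.
Fast parallel language recognition by cellular automata.
\emph{Theor. Comput. Sci.} 41:231--246, 1985.

\bibitem{Mod21}
A.~Modanese.
Sublinear-time language recognition and decision by one-dimensional cellular
automata.
\emph{Int. J. Found. Comput. Sci.} 32(6):713--731, 2021. arXiv:1909.05828.

\bibitem{Mod23}
A.~Modanese.
Sublinear-time probabilistic cellular automata.
In \emph{STACS 2023}. arXiv:2203.14614.

\bibitem{ModPRG}
A.~Modanese.
Pseudorandom generators for sliding-window algorithms.
arXiv:2301.07384, 2023.

\bibitem{Pin05}
J.-\'E. Pin.
Expressive power of existential first-order sentences of B\"uchi's sequential
calculus.
\emph{Discrete Math.} 291:155--174, 2005.

\bibitem{PRZ14}
T.~Place, L.~van Rooijen, and M.~Zeitoun.
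On separation by locally testable and locally threshold testable languages.
\emph{Log. Methods Comput. Sci.} 10(3), 2014.

\bibitem{SvW83}
R.~Sommerhalder and S.~C. van Westrhenen.
Parallel language recognition in constant time by cellular automata.
\emph{Acta Inf.} 19:397--407, 1983.

\bibitem{Str85}
H.~Straubing.
Finite semigroup varieties of the form $\mathbf{V} * \mathbf{D}$.
\emph{J. Pure Appl. Algebra} 36:53--94, 1985.

\bibitem{Vol77}
R.~Vollmar.
On two modified problems of synchronization in cellular automata.
\emph{Acta Cybern.} 3(4):293--300, 1977.

\end{thebibliography}

\end{document}
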